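\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Mult}{\operatorname{Mult}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\textbf{Almost multiplicative functionals on algebras of analytic functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that, for every compact plane set $K$, the algebras $R(K)$ and $A(K)$ have Johnson's AMNM property: almost multiplicative functionals are near multiplicative ones. A functional with multiplicative defect $\delta$ lies within $100\sqrt{\delta}$ of zero or of a point evaluation, and the exponent $1/2$ is optimal. In two variables, we construct a smooth bounded pseudoconvex domain $\Omega$ for which $A(\Omega)$ is not AMNM, and a doubly generated uniform algebra which is not AMNM. This settles the cases of general plane sets and general pseudoconvex domains, which Jarosz left open in 1997. The method also applies to weak-star continuous functionals on $H^\infty(U)$, for any bounded open set $U\subset\C$.
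\end{abstract}

\section{Introduction.}

Let $A$ be a commutative Banach algebra and let $\Mult(A)$ be the set of its multiplicative linear functionals, including the zero functional. The \textbf{defect} of a bounded linear functional $\ph$ on $A$ is
\[
\df(\ph)=\sup\{|\ph(fg)-\ph(f)\ph(g)| : \|f\|\le 1,\ \|g\|\le 1\}.
\]
A small perturbation of a multiplicative functional has small defect. Following Johnson \cite{Jo}, the algebra is called AMNM if the converse holds, that is, if
\[
\df(\ph_n)\to0 \quad\Longrightarrow\quad \dist(\ph_n,\Mult(A))\to0,
\]
where the distance is taken in the norm of $A^*$. Johnson established this property for many classical algebras, among them $C(X)$ and the disc algebra. See \cite{Ho} and \cite{Ch} for other classes. Sidney \cite{Sid} showed that a uniform algebra need not be AMNM.

We are concerned with the standard algebras of function theory. For a compact set $K\subset\C$, let $R(K)$ be the closure in $C(K)$ of the rational functions with poles off $K$, and let $A(K)$ consist of the functions in $C(K)$ which are analytic in the interior of $K$. For a bounded domain $\Omega\subset\C^n$, let $A(\Omega)$ consist of the functions in $C(\overline\Omega)$ which are analytic in $\Omega$, and let $P(\overline\Omega)$ be the closure of the polynomials in $C(\overline\Omega)$.

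The closest earlier work is that of Jarosz \cite{Ja}, where AMNM algebras are called functionally stable. He proved that every uniform algebra with one generator is AMNM, and that so are certain algebras $R(K)$ and $A(\Omega)$. The cases of an arbitrary compact set $K\subset\C$ and of an arbitrary bounded pseudoconvex domain $\Omega$ were left open and, to our knowledge, have remained so. We show that the answer is positive in the first case and negative in the second.

In one variable, the result holds for all algebras which admit Vitushkin's localization. Let $m$ denote area measure. For a bounded continuous function $f$ on $\C$ and $u\in C_c^\infty(\C)$, put
\[
T_uf(z)=\frac1\pi\int_\C\frac{f(z)-f(\z)}{z-\z}\,\bar\partial u(\z)\,dm(\z).
\]
A closed algebra $A$ with $R(K)\subset A\subset C(K)$ is \textbf{$T$-invariant} if $f|_K\in A$ implies $(T_uf)|_K\in A$ for all such $f$ and $u$. It is classical that $R(K)$ and $A(K)$ are $T$-invariant for every $K$. See Chapters II and VIII of \cite{Ga}. We write $e_\z$ for evaluation at $\z$.

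\begin{thm}\label{T1}
\begin{itemize}
\item[(i)] Let $K\subset\C$ be compact and let $A$ be a $T$-invariant algebra on $K$. Let $\delta>0$ and let $\ph\in A^*$ satisfy $\df(\ph)\le\delta$. Then either $\|\ph\|\le100\sqrt\delta$, or there is a point $\z\in K$ with
\[
\|\ph-e_\z\|\le100\sqrt\delta .
\]
\item[(ii)] There is a compact set $K\subset\C$ such that, both for $A=R(K)$ and for $A=A(K)$, there are $\ph_n\in A^*$ with $0<\df(\ph_n)\to0$ and
\[
\dist(\ph_n,\Mult(A))\ge \tfrac1{17}\sqrt{\df(\ph_n)}.
\]
\end{itemize}
\end{thm}

\begin{cor}\label{C1}
The algebras $R(K)$ and $A(K)$ are AMNM for every compact set $K\subset\C$, uniformly in $K$.
\end{cor}

\noindent No assumption is made on the connectivity, the interior or the boundary of $K$. Letting $\delta\to0$, one recovers Arens' theorem \cite{Ar} that every character of $A(K)$ is a point evaluation. A uniform algebra with one generator is isometrically isomorphic to $R(K)$, where $K$ is the spectrum of the generator, so Corollary \ref{C1} also contains Jarosz's theorem on such algebras. Our second result shows that his theorem fails for two generators.

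\begin{thm}\label{T2}
There is a bounded pseudoconvex domain $\Omega\subset\C^2$, with $C^\infty$ boundary and polynomially convex closure, such that no closed algebra $A$ with $P(\overline\Omega)\subset A\subset A(\Omega)$ is AMNM. More precisely, there are finite averages $\ph_n$ of evaluations at points of $\Omega$ such that, on every such algebra,
\[
\df(\ph_n)\to0\qquad\text{and}\qquad \dist(\ph_n,\Mult(A))\ge \tfrac1{30}.
\]
\end{thm}

\noindent The difficulty in Theorem \ref{T1} is that the value of $\ph$ on the coordinate function locates $\z$ only approximately, while evaluations at arbitrarily close points may be far apart in $A^*$. We therefore relocate $\ph$ at successively smaller scales, using a new test function at each scale. If the test functions run out, we obtain an annihilating measure from which the point $\z$ can be read off.

Passing from annihilating measures to point evaluations through the Cauchy kernel is an idea of Bishop \cite{Bi}, and averaging Newtonian potentials to get estimates in $A^*$ goes back to Browder \cite{Br}. The domain in Theorem \ref{T2} is built from finite versions of Sibony's Hartogs domain \cite{Sib}, whose bounded analytic functions all extend to a larger domain. For related smooth constructions in the corona and $\bar\partial$ problems, see \cite{FS}.

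Section 2 contains the stopping argument and the lemmas on Cauchy transforms. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Section 4 treats $H^\infty(U)$. Throughout, $\D$ is the open unit disc, $z$ also denotes the coordinate function, and measures are finite complex Borel measures.

\section{Preliminary Results.}

For a bounded function $g$ on a bounded set $E\subset\C$, we write $\|g\|=\sup_E|g|$ and
\[
\|g\|_{a,r}=\sup_{z\in E}|g(z)|\max\Big(1,\frac{|z-a|}{r}\Big),\qquad a\in\C,\ r>0.
\]
Thus $\|g\|_{a,r}\le1$ means that $\|g\|\le1$ and $\|(z-a)g\|\le r$. We begin with the stopping argument, which does not use analyticity.

\begin{lemma}\label{stop}
Let $A$ be an algebra of bounded functions on a bounded set $E\subset\C$, containing the polynomials and equipped with the supremum norm. Let $\delta>0$ and $\e=\sqrt{8\delta}$. Suppose that $\ph\in A^*$ satisfies $\df(\ph)\le\delta$ and $|\ph(1)|>\e$. Then at least one of the following holds.
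\begin{itemize}
\item[(a)] There are $a\in\C$ and $r>0$ such that
\begin{equation}\label{small}
|\ph(g)|\le\e\|g\|_{a,r},\qquad |\ph((z-a)g)|\le\e r\|g\|_{a,r},\qquad g\in A.
\end{equation}
\item[(b)] There is $\la\in\C$ such that
\begin{equation}\label{limit}
|\ph((z-\la)g)|\le\e\|(z-\la)g\|,\qquad g\in A.
\end{equation}
Moreover, there are $g_n\in A$ with $\|g_n\|\le1$ and $|\ph(g_n)|>\e$ which tend to zero pointwise on $E\setminus\{\la\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (a) fails. Put $g_0=1$ and $a_0=a_1=\ph(z)/\ph(1)$. Choose $r_0>\|z-a_0\|$ and let $r_n=2^{-n}r_0$. We construct $g_n\in A$ and $a_{n+1}\in\C$ such that
\begin{equation}\label{ind}
\begin{gathered}
\|g_n\|_{a_n,r_n}\le1,\qquad |\ph(g_n)|>\e,\\
\ph((z-a_{n+1})g_n)=0,\qquad |a_{n+1}-a_n|\le r_n/2 .
\end{gathered}
\end{equation}
These conditions hold for $n=0$. Suppose that they hold for some $n$, and write $a=a_{n+1}$ and $r=r_{n+1}$. Then $\|(z-a)g_n\|\le r_n+r_n/2=3r$. Let $g\in A$ satisfy $\|g\|_{a,r}\le1$. Factoring $(z-a)gg_n$ in two ways, we get
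\begin{align*}
|\ph((z-a)gg_n)-\ph((z-a)g)\,\ph(g_n)|&\le\delta r,\\
|\ph((z-a)gg_n)-\ph(g)\,\ph((z-a)g_n)|&\le3\delta r.
\end{align*}
Since $\ph((z-a)g_n)=0$ and $4\delta/\e=\e/2$, it follows that
\begin{equation}\label{step}
|\ph((z-a_{n+1})g)|\le\frac\e2\, r_{n+1}\|g\|_{a_{n+1},r_{n+1}},\qquad g\in A.
\end{equation}
So the second inequality in \eqref{small} holds for this pair $(a,r)$, and the first one must fail. Hence there is $g_{n+1}\in A$ with $\|g_{n+1}\|_{a,r}\le1$ and $|\ph(g_{n+1})|>\e$. Set $a_{n+2}=\ph(zg_{n+1})/\ph(g_{n+1})$. By \eqref{step},
\[
|a_{n+2}-a_{n+1}|=\frac{|\ph((z-a)g_{n+1})|}{|\ph(g_{n+1})|}\le\frac{r_{n+1}}2 ,
\]
which completes the induction.

By \eqref{ind}, the points $a_n$ converge to some $\la\in\C$. For fixed $g\in A$ we have
\[
r_n\|g\|_{a_n,r_n}=\sup_E|g|\max(r_n,|z-a_n|)\longrightarrow\|(z-\la)g\|,
\]
so \eqref{step} gives \eqref{limit}. Finally, if $z\in E\setminus\{\la\}$, then $|g_n(z)|\le r_n/|z-a_n|$ for large $n$, and this tends to zero.
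\end{proof}

\noindent We now turn each alternative into a point evaluation. Put $W(z)=\max(1,|z|)$. We shall use the estimate
\begin{equation}\label{newton}
\frac1\pi\int_\D\frac{dm(\z)}{|z-\z|}\le\frac4{W(z)},\qquad z\in\C.
\end{equation}
Indeed, the left side is largest at $z=0$, where it equals $2$, and it is at most $2/|z|$ when $|z|\ge2$. The next lemma is the well-known dual form of $T$-invariance.

\begin{lemma}\label{dual}
Let $A$ be a $T$-invariant algebra on $K$ and let $\tau$ be a measure on $K$ annihilating $A$. If $f$ is bounded and continuous on $\C$ and $f|_K\in A$, then
\[
H(\z):=\int_K\frac{f(z)-f(\z)}{z-\z}\,d\tau(z)=0\qquad\text{for almost every }\z\in\C.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $H$ is locally integrable and
\[
\frac1\pi\int H\,\bar\partial u\,dm=\int T_uf\,d\tau=0,\qquad u\in C_c^\infty(\C).
\]
By Weyl's lemma, $H$ agrees almost everywhere with an entire function. Since $H$ tends to zero at infinity, that function is zero.
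\end{proof}

\begin{lemma}\label{point}
Let $A$ be a $T$-invariant algebra on $K$. Suppose that $\ph\in A^*$ satisfies \eqref{small} and that $|\ph(1)|>16\e$. Then there is $\z_0\in K$ such that $\|\ph-\ph(1)e_{\z_0}\|\le16\e$.
\end{lemma}

\begin{proof}
After an affine change of variable we may take $a=0$ and $r=1$. Apply the Hahn--Banach theorem to the subspace $WA$ of $C(K)$. This gives measures $\sigma_0,\sigma_1$ on $K$ such that
\[
\ph(g)=\int g\,d\sigma_0,\qquad \ph(zg)=\int g\,d\sigma_1,\qquad \int\frac{d|\sigma_j|}{W}\le\e ,
\]
for $g\in A$ and $j=0,1$. Put
\begin{equation}\label{N}
N(\z)=\int\frac{d(|\sigma_0|+|\sigma_1|)(z)}{|z-\z|}.
\end{equation}
By \eqref{newton}, the mean of $N$ over $\D$ is at most $8\e$. Fix a Lebesgue point $\z_0\in\D$ of $N$ with $N(\z_0)\le8\e$.

The measure $\tau=z\sigma_0-\sigma_1$ annihilates $A$. Let $f$ be bounded and continuous on $\C$, with $f|_K\in A$. Since $z/(z-\z)=1+\z/(z-\z)$, Lemma \ref{dual} gives
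\begin{equation}\label{identity}
\ph(f)-\ph(1)f(\z)=\int\frac{f(z)-f(\z)}{z-\z}\,d(\sigma_1-\z\sigma_0)(z)
\end{equation}
for almost every $\z$. Hence $|\ph(f)-\ph(1)f(\z)|\le2N(\z)\sup_\C|f|$ almost everywhere in $\D$. Averaging over small discs centered at $\z_0$ and using the continuity of $f$, we obtain
\begin{equation}\label{atpoint}
|\ph(f)-\ph(1)f(\z_0)|\le16\e\sup_\C|f| .
\end{equation}
Note that $\z_0$ does not depend on $f$.

If $\z_0\notin K$, we could take $f=0$ on $K$ with $f(\z_0)=\sup_\C|f|=1$, and \eqref{atpoint} would contradict $|\ph(1)|>16\e$. So $\z_0\in K$. Every element of $A$ has a continuous extension to $\C$ with the same supremum, and the lemma follows from \eqref{atpoint}.
\end{proof}

\noindent For alternative (b) we need a standard density statement from the proof of Arens' theorem. We include the short argument.

\begin{lemma}\label{dense}
Let $A$ be a $T$-invariant algebra on $K$ and let $\la\in K$. Then $(z-\la)A$ is dense in $\{f\in A: f(\la)=0\}$.
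\end{lemma}

\begin{proof}
Let $\nu$ be a measure on $K$ annihilating $(z-\la)A$. Let $f\in A$ vanish at $\la$, and extend it to a bounded continuous function on $\C$. Lemma \ref{dual}, applied to $\tau=(z-\la)\nu$, gives
\[
\int(f(z)-f(\z))\,d\nu(z)=(\la-\z)\int\frac{f(z)-f(\z)}{z-\z}\,d\nu(z)
\]
for almost every $\z$. Average over $|\z-\la|<s$ and let $s\to0$. The mean of the left side tends to $\int f\,d\nu$. By \eqref{newton}, the mean of the right side is bounded in modulus by
\[
4\int\frac{\sup_{|\z-\la|<s}|f(z)-f(\z)|}{\max(1,|z-\la|/s)}\,d|\nu|(z).
\]
The integrand is uniformly bounded and tends to zero at every $z$, including $z=\la$. Thus $\int f\,d\nu=0$, and the Hahn--Banach theorem gives the result.
\end{proof}

\section{Proofs of Main Results.}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Put $\e=\sqrt{8\delta}$ and $c=\ph(1)$. We first dispose of two trivial cases. The inequality $|\ph(f)|^2\le|\ph(f^2)|+\delta\|f\|^2$ gives $\|\ph\|^2\le\|\ph\|+\delta$, so $\|\ph\|\le1+\sqrt\delta$. If $\e\ge1/32$, this is at most $(32\sqrt8+1)\sqrt\delta\le100\sqrt\delta$. Next, taking one factor equal to $1$ in the definition of the defect, we get $|1-c|\,\|\ph\|\le\delta$. If $|c|\le1/2$, this gives $\|\ph\|\le2\delta$, while if $|c|>1/2$, it gives $|1-c|\le2\delta$. We may therefore assume that
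\begin{equation}\label{reduction}
\e<1/32,\qquad |c|>1/2,\qquad |1-c|\le2\delta .
\end{equation}

Apply Lemma \ref{stop} with $E=K$. In case (a), Lemma \ref{point} provides $\z\in K$ with $\|\ph-ce_\z\|\le16\e$. In case (b) we must have $\la\in K$, since otherwise the choice $g=1/(z-\la)$ in \eqref{limit} would give $|c|\le\e$. Then \eqref{limit} and Lemma \ref{dense} yield
\[
|\ph(f)-cf(\la)|\le\e\|f-f(\la)\|\le2\e\|f\|,\qquad f\in A,
\]
and we take $\z=\la$. In both cases $\|\ph-e_\z\|\le16\e+2\delta\le100\sqrt\delta$.

\medskip
(ii) Let $x_n=2^{-n}$ and $r_n=2^{-n}/10$, and consider the disjoint annuli
\[
X_n=\{z: n^{-4}r_n\le|z-x_n|\le r_n\},\qquad n\ge4.
\]
Let $K=\{0\}\cup\bigcup_{n\ge4}X_n$. Fix $n$ and put $t=1/n$. On $X_n$ we use the coordinate $\z=(z-x_n)/r_n$, so that $X_n=\{t^4\le|\z|\le1\}$. In this coordinate, define
\[
\ph_n(f)=f(t)-f(t^2)+f(t^3).
\]
If $f\in A(K)$ and $\|f\|\le1$, its Laurent coefficients on $X_n$ satisfy $|c_j|\le1$ and $|c_{-j}|\le t^{4j}$ for $j\ge1$. Hence $|f(\z)-c_0|\le2t/(1-t)\le3t$ for $t^3\le|\z|\le t$. The differences
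\[
\Delta_1f=f(t)-f(t^2),\qquad \Delta_2f=f(t^3)-f(t^2)
\]
are therefore bounded by $6t$. Expanding the products gives
\[
\ph_n(f)\ph_n(g)-\ph_n(fg)=\Delta_1f\,\Delta_2g+\Delta_2f\,\Delta_1g,
\]
so $\df(\ph_n)\le72t^2$.

Let $h_1=\z$ and $h_2=t^4/\z$ on $X_n$, and let both functions vanish on the rest of $K$. They belong to $R(K)$ by Runge's theorem, have norm one, and satisfy $\ph_n(h_1)=\ph_n(h_2)=t-t^2+t^3$. If $\chi\in\Mult(A)$, then $|\chi(h_1)\chi(h_2)|\le\|h_1h_2\|=t^4$, so $|\chi(h_j)|\le t^2$ for some $j$. Consequently
\[
\|\ph_n-\chi\|\ge t-2t^2\ge t/2\ge\tfrac1{17}\sqrt{\df(\ph_n)} .
\]
In particular $\ph_n$ is not multiplicative, so $\df(\ph_n)>0$.
\end{proof}

\noindent In the next proof we use the fact that the polynomial hull of a compact subset of $\C^2$ equals its hull with respect to the plurisubharmonic functions on $\C^2$. See Theorem 4.3.4 of \cite{Hor}.

\begin{proof}[Proof of Theorem \ref{T2}]
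\emph{Construction of the domain.} Fix a smooth, convex, nondecreasing function $\theta$ on $\R$ with $\theta=0$ on $(-\infty,-2]$ and $\theta(-1)=2$. Put $L=\theta(1)\ge2$. For $n\ge2$, let
\[
u_n(\z)=\theta\Big(\frac1n\log|1-(2\z)^n|\Big),
\]
with $\theta(-\infty)=0$. This function is smooth, nonnegative and subharmonic on $\C$. Writing $\z_j=\frac12e^{2\pi ij/n}$ for $1\le j\le n$, we have
\begin{equation}\label{un}
u_n(\z_j)=0,\qquad u_n\ge2\ \text{ on }\{|\z|\le1/4\},\qquad u_n\le L\ \text{ on }\overline\D .
\end{equation}

We insert small copies of these functions into a single smooth subharmonic function. Let $x_n=2^{-n}$ and $r_n=2^{-n}/10$, and put
\[
I_n=[x_n-r_n,x_n+r_n],\qquad J_n=(x_n-2r_n,x_n+2r_n),\qquad n\ge2.
\]
The intervals $J_n$ are disjoint. Choose $\alpha\in C^\infty(\R)$ such that $\alpha''\ge0$ and the zero set of $\alpha''$ is exactly $\{0\}\cup\bigcup_nI_n$. Let $V_0(x+iy)=\alpha(x)+\alpha(y)$. On the square $Q_n=I_n\times I_n$, the function $V_0$ equals $\Re\ell_n$ for some complex affine function $\ell_n$. By convexity, $V_0>\Re\ell_n$ off $Q_n$. Also, $\Delta V_0>0$ on $(J_n\times J_n)\setminus Q_n$.

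Let $z_n=(1+i)x_n$ and $Z_n(z)=(z-z_n)/r_n$, so that
\[
\{|Z_n|\le1\}\subset Q_n\subset\{|Z_n|<2\}.
\]
Choose a nonnegative $\kappa_n\in C_c^\infty(J_n\times J_n)$ which equals $1$ near $Q_n$, and set $v_n=\kappa_n\cdot(u_n\circ Z_n)$. Now choose a positive integer $k_n$ so large that $V_0+v_n/k_n$ is subharmonic, that $\|v_n/k_n\|_{C^n}\le2^{-n}$, and that
\begin{equation}\label{kn}
|Z_n|\exp\big(-k_n(V_0-\Re\ell_n)\big)\le2\qquad\text{on }\{|z|\le2\}.
\end{equation}
The first requirement can be met because $\Delta v_n\ge0$ in a neighborhood of $Q_n$, while $\Delta V_0$ has a positive lower bound on the rest of the support of $\kappa_n$. The last can be met because $V_0-\Re\ell_n$ has a positive lower bound on $\{|z|\le2,\ |Z_n|\ge2\}$. Since the $v_n$ have disjoint supports,
\[
V=V_0+\sum_{n\ge2}\frac{v_n}{k_n}
\]
is smooth and subharmonic on $\C$.

Let $\beta$ be a smooth, convex, nondecreasing function with $\beta=0$ on $(-\infty,1]$ and $\beta(4)=1$. Define
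\[
\rho(z,w)=|w|^2e^{2V(z)}+\beta(|z|^2),\qquad \Omega=\{\rho<1\}.
\]
The function $\rho$ is smooth and plurisubharmonic on $\C^2$, and $\Omega$ is a bounded complete Hartogs domain over the disc $|z|<2$. We have $d\rho\ne0$ on $\{\rho=1\}$: if $w\ne0$, then $\partial\rho/\partial w\neq0$, and if $w=0$, then $|z|=2$ and $\beta'(4)>0$. Thus $\Omega$ is pseudoconvex with smooth boundary, and $\overline\Omega=\{\rho\le1\}$ is polynomially convex.

\medskip
\emph{The functionals.} Consider the analytic map
\[
\Psi_n(\z,\omega)=\Big(z_n+r_n\z,\ \exp\big(\omega/k_n-\ell_n(z_n+r_n\z)\big)\Big).
\]
For $\z\in\D$ we have $\rho(\Psi_n(\z,\omega))=\exp\big(2(\Re\omega+u_n(\z))/k_n\big)$. Hence $\Psi_n$ maps
\[
G_n=\{(\z,\omega):\z\in\D,\ \Re\omega<-u_n(\z)\}
\]
into $\Omega$. By \eqref{un}, the points $p_j=\Psi_n(\z_j,-1)$ lie in $\Omega$. We define
\[
\ph_n(f)=\frac1n\sum_{j=1}^nf(p_j).
\]

\medskip
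\emph{The defects tend to zero.} Fix an integer $M\ge1$ so large that
\[
\eta=(L+1)\Big(\frac L{L+1}\Big)^M\le1 .
\]
Let $f\in A(\Omega)$ with $\|f\|\le1$. By \eqref{un}, the set $G_n$ contains the bidisc $\{\z\in\D,\ |\omega+L+1|<1\}$. There we expand
\[
f(\Psi_n(\z,\omega))=\sum_{l\ge0}F_l(\z)(\omega+L+1)^l ,
\]
where the $F_l$ are analytic and bounded by $1$ in $\D$. Over the point $\z_j$, the set $G_n$ contains the larger disc $|\omega+L+1|<L+1$, so $|F_l(\z_j)|\le(L+1)^{-l}$. It follows that $S_f=\sum_{l<M}L^lF_l$ satisfies
\begin{equation}\label{trunc}
\sup_\D|S_f|\le L^M,\qquad |f(p_j)-S_f(\z_j)|\le\eta,\quad 1\le j\le n.
\end{equation}

If $H$ is bounded and analytic in $\D$, averaging over the points $\z_j$ retains only the Taylor coefficients whose index is divisible by $n$. Therefore
\[
\Big|\frac1n\sum_{j=1}^nH(\z_j)-H(0)\Big|\le\frac{\sup_\D|H|}{2^n-1}.
\]
Put $s_n=L^{2M}/(2^n-1)$, and let $g$ also belong to the unit ball of $A(\Omega)$. Applying the last estimate to $S_f$ and to $S_fS_g$, and using \eqref{trunc}, we get
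\[
|\ph_n(f)-S_f(0)|\le\eta+s_n,\qquad |\ph_n(fg)-S_f(0)S_g(0)|\le3\eta+s_n .
\]
The first inequality holds for $g$ as well. Since $\|\ph_n\|=1$, we deduce that
\[
\df(\ph_n)\le3\eta+s_n+2(\eta+s_n)+(\eta+s_n)^2 .
\]
Hence $\limsup_n\df(\ph_n)\le6\eta$. Letting $M\to\infty$ shows that $\df(\ph_n)\to0$ on $A(\Omega)$, and therefore on each of its subalgebras.

\medskip
\emph{The distances do not tend to zero.} Consider the entire function
\[
E_n(z,w)=\big(we^{\ell_n(z)}\big)^{k_n}.
\]
On $\overline\Omega$ we have $|w|\le e^{-V(z)}$, and so
\begin{equation}\label{En}
|E_n|\le\exp\big(-v_n-k_n(V_0-\Re\ell_n)\big).
\end{equation}
Together with \eqref{kn}, this gives $\|E_n\|\le1$ and $\|Z_nE_n\|\le2$. Since $E_n(p_j)=1/e$ and $\sum_j\z_j=0$, we also have
\[
\ph_n(E_n)=1/e,\qquad \ph_n(Z_nE_n)=0 .
\]

Suppose that $\chi\in\Mult(A)$ and $\|\ph_n-\chi\|\le1/30$. Then $\chi\ne0$. By polynomial convexity, the point $p=(\chi(z),\chi(w))$ lies in $\overline\Omega$, and $\chi$ acts on entire functions as evaluation at $p$. Thus
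\[
|E_n(p)|\ge\frac1e-\frac1{30}>\frac13,\qquad |Z_n(p)E_n(p)|\le\frac1{15}.
\]
It follows that $|Z_n(p)|<1/4$. But then \eqref{un} and \eqref{En} give $|E_n(p)|\le e^{-2}<1/3$, a contradiction.
\end{proof}

\section{Applications to bounded analytic functions.}

Let $U\subset\C$ be a bounded open set. The algebra $H^\infty(U)$ of bounded analytic functions is weak-star closed in $L^\infty(U)$, and its weak-star continuous functionals are those of the form $f\mapsto\int_Ufk\,dm$ with $k\in L^1(U)$. For these functionals the construction in Lemma \ref{stop} must stop, and we obtain a point of $U$ itself.

\begin{thm}\label{T3}
Let $U\subset\C$ be bounded and open, let $\delta>0$, and let $\ph$ be a weak-star continuous functional on $H^\infty(U)$ with $\df(\ph)\le\delta$. Then either $\|\ph\|\le100\sqrt\delta$, or $\|\ph-e_\z\|\le100\sqrt\delta$ for some $\z\in U$.
\end{thm}

\begin{proof}
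As before, we may assume \eqref{reduction}, where $\e=\sqrt{8\delta}$ and $c=\ph(1)$. Apply Lemma \ref{stop} with $E=U$. Alternative (b) is impossible, since dominated convergence would give $\ph(g_n)\to0$. So \eqref{small} holds, and we may take $a=0$ and $r=1$.

The space $WH^\infty(U)$ is weak-star closed in $L^\infty(U)$. The norm of a weak-star continuous functional on it is therefore the infimum of the $L^1$ norms of its representing densities. Hence there are absolutely continuous measures $\sigma_0,\sigma_1$ on $U$ which represent $g\mapsto\ph(g)$ and $g\mapsto\ph(zg)$, and which satisfy $\int W^{-1}d|\sigma_j|\le3\e/2$. Define $N$ by \eqref{N}. By \eqref{newton}, the set
\[
Y=\{\z\in\D:N(\z)\le12\e\}
\]
has positive area.

We claim that $Y$ meets $U$. The measure $\tau=z\sigma_0-\sigma_1$ annihilates $H^\infty(U)$. If $b$ is a bounded measurable function on $\D\setminus U$, then $z\mapsto\int b(\z)(z-\z)^{-1}dm(\z)$ belongs to $H^\infty(U)$. Fubini's theorem therefore gives
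\[
0=\int\frac{d\tau(z)}{z-\z}=c+\int\frac{d(\z\sigma_0-\sigma_1)(z)}{z-\z}
\]
for almost every $\z\in\D\setminus U$. At such points $N(\z)\ge|c|>1/2>12\e$, which proves the claim.

Fix $\z\in Y\cap U$. For every $f\in H^\infty(U)$, the quotient $(f-f(\z))/(z-\z)$ belongs to $H^\infty(U)$ and is annihilated by $\tau$. Thus \eqref{identity} holds at $\z$, and $\|\ph-ce_\z\|\le2N(\z)\le24\e$. We conclude that $\|\ph-e_\z\|\le24\e+2\delta\le100\sqrt\delta$.
\end{proof}

\end{document}
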